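\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rh}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MC}{\textsc{Max-Cut}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An Elementary Analysis of Sticky Brownian Rounding for \MC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sticky Brownian rounding turns a solution of the \MC{} semidefinite program into a cut by running correlated Brownian motions until each reaches $\pm1$. Abbasi-Zadeh, Bansal, Guruganesh, Nikolov, Schwartz and Singh showed that it achieves the ratio $0.861$, and loses only $O(\sqrt\eps)$ on instances of value $1-\eps$. Their proof expresses the probability of cutting an edge through gamma and hypergeometric functions, estimates these numerically, and treats nearly antipodal vectors by a separate asymptotic calculation.

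We derive both guarantees from one lower bound on this probability, which is a rational function of the angle. The bound follows from integration by parts and a single change of sign. The proof uses no special functions and can be checked entirely by hand.
\end{abstract}

\section{Introduction}

An approximation algorithm based on semidefinite programming (SDP) must convert vectors into discrete values. For \MC, Goemans and Williamson~\cite{GW} do this with a random hyperplane. Their analysis is short because two vectors at angle $\theta$ are separated with probability $\theta/\pi$, and the ratio $0.878$ is then a matter of calculus.

Abbasi-Zadeh et al.~\cite{ABGNSS} proposed a different method, the Sticky Brownian Motion rounding. It is as easy to describe as the hyperplane, but its separation probability is much harder to work with. In this paper we show that this probability need not be evaluated: it can be compared with $\theta/\pi$ directly.

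\subsection{Our Results and Techniques}

We give a simpler proof of the main theorem of~\cite{ABGNSS} (Theorem~1 there), with an explicit constant in its second part. Edge weights are normalized to sum to $1$.

\begin{theorem}\label{thm:main}
The expected weight of the cut produced by Sticky Brownian Motion rounding is at least $0.861$ times the SDP value, and hence at least $0.861$ times the maximum cut. If the maximum cut has weight at least $1-\eps$, the expected weight is at least $1-\frac76\sqrt\eps$.
\end{theorem}

We keep the first step of~\cite{ABGNSS}, which writes the separation probability as a one-dimensional integral using the Schwarz--Christoffel map onto a rhombus. We prove this step in full, without needing to know that the map is one-to-one. Everything after it is different. Two short lemmas replace the incomplete beta integrals, the hypergeometric identities and the separate analysis near $\theta=\pi$. The numerical minimization over $\theta$ is replaced by a convexity argument at the single angle $3\pi/4$.

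\subsection{Overview}

Write $\theta=\frac\pi2(1+c)$. The separation probability equals $\frac12+\frac1\pi\av{x}$, where $\av{\cdot}$ is the mean of an explicit distribution of $x\in(-\frac\pi2,\frac\pi2)$. Integration by parts gives $\av{\sin x}=c$. The loss relative to the hyperplane is therefore $\av h/\pi$, where $h=\frac\pi2\sin x-x$. Two more integrations by parts give a function $q$, independent of $c$, with $\av q=(1-c^2)\av x$.

The key inequality is $12\av h\le\av q$ for $c\ge0$. The odd function $q-12h$ changes sign only once on $(0,\frac\pi2)$, so it is enough to check the case $c=1$, where the integrals are classical. Solving the inequality for $\av x$ gives our bound.

The proof of Theorem~\ref{thm:main} is contained in Section~\ref{sec:main}. Section~\ref{sec:mart} is an independent supplement: it shows that a martingale argument, with no map onto the rhombus, already gives the slightly smaller ratio $0.86$.

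\subsection{Related Work}

The closest work is~\cite{ABGNSS}, and we know of no other proof of Theorem~\ref{thm:main}. Their algorithm was inspired by Brownian methods in discrepancy theory~\cite{Bansal}. Eldan and Naor~\cite{EN} showed that a suitably slowed walk separates vectors with probability exactly $\theta/\pi$. Their result concerns a different process and does not bound the performance of the basic one, but we borrow their description of the basic algorithm. Markowsky~\cite{Mar} used Schwarz--Christoffel maps to compute mean exit times from regular polygons, also in hypergeometric form.

Our tools are classical. The integration by parts is a Stein-type identity for the beta distribution, and the use of one sign change is the monotone likelihood ratio argument of Karlin and Rubin~\cite{KR}. The harmonic comparison function in Section~\ref{sec:mart} is in the spirit of Pichorides's work on conjugate functions~\cite{Pic}; comparison functions are also used in~\cite{ABGNSS} for \textsc{Max-2SAT}.

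\section{Brownian Rounding for \MC{} via Integration by Parts}\label{sec:main}

\subsection{The Relaxation and the Rounding Algorithm}

Given edge weights $\lambda_{ij}\ge0$ with sum $1$, the SDP maximizes $\sum_{\{i,j\}\in E}\lambda_{ij}(1-\bw_i\cdot\bw_j)/2$ over unit vectors $\bw_1,\dots,\bw_n\in\mathbb R^n$. Its value is at least the maximum cut.

Let $\bB_t$ be a standard Brownian motion in $\mathbb R^n$. The algorithm runs each process $\bw_i\cdot\bB_t$ until it first reaches $\{-1,1\}$, and freezes it there. The final values $\sigma_i$ define the cut. This is the walk of~\cite{ABGNSS}: it starts at the origin, and its active coordinates have covariances $\bw_i\cdot\bw_j$. We write $p(\theta)=\Pr[\sigma_i\ne\sigma_j]$, where $\theta$ is the angle between $\bw_i$ and $\bw_j$.

\subsection{Analysis of the Algorithm}

Throughout, $c=2\theta/\pi-1\in[-1,1]$, so that $-\cos\theta=\sin\frac{\pi c}2$.

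\begin{theorem}\label{thm:sep}
If $\theta\le\pi/2$, then $p(\theta)\ge\theta/\pi$. If $\theta\ge\pi/2$, then
\[
p(\theta)\ \ge\ \frac12+\frac{6c}{13-c^2}.
\]
\end{theorem}

We first deduce Theorem~\ref{thm:main}, and then prove Theorem~\ref{thm:sep} in the next two subsections.

\begin{corollary}\label{cor}
For every $\theta\in[0,\pi]$,
\[
p(\theta)\ge0.861\cdot\frac{1-\cos\theta}2
\qquad\text{and}\qquad
1-p(\theta)\le\frac76\Bigl(1-\frac\theta\pi\Bigr).
\]
\end{corollary}

\begin{proof}
For $\theta\le\pi/2$ both claims follow from $p(\theta)\ge\theta/\pi\ge(1-\cos\theta)/2$. Now let $c\ge0$. The second claim holds because
\[
\frac12-\frac{6c}{13-c^2}=\frac{13+c}{13-c^2}\cdot\frac{1-c}2\le\frac76\cdot\frac{1-c}2 .
\]
For the first claim we show that
\[
\Delta(c)=1+\frac{12c}{13-c^2}-0.861\Bigl(1+\sin\frac{\pi c}2\Bigr)
\]
is positive on $[0,1]$. The fraction is convex there, since its power series has nonnegative coefficients. So $\Delta$ is convex, and on $[\frac13,1]$ we have $\Delta''\ge0.861\,\pi^2/8>1$. Also
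\[
\Delta(\tfrac12)=\tfrac{25}{17}-0.861\bigl(1+\tfrac1{\sqrt2}\bigr)>0.0007,
\qquad
\Delta'(\tfrac12)=\tfrac{848}{867}-0.861\,\tfrac{\pi}{2\sqrt2}\in(0,0.03).
\]
Hence $\Delta'(\frac13)<0.03-\frac16<0$, and the minimum of $\Delta$ is attained in $[\frac13,1]$. On that interval, Taylor's formula gives $\Delta\ge\Delta(\frac12)-\frac12\Delta'(\frac12)^2>0.0007-0.00045>0$.
\end{proof}

Since $\frac76<\frac4\pi$, the corollary also contains the estimate $p((1-\eps)\pi)\ge1-\frac4\pi\eps-O(\eps^2)$ of~\cite{ABGNSS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing the first inequality of Corollary~\ref{cor} over the edges gives the ratio. If the maximum cut is at least $1-\eps$, then so is the SDP value, that is, $\sum\lambda_{ij}\cos^2(\theta_{ij}/2)\le\eps$. Since $1-\theta/\pi\le\cos(\theta/2)$, the expected uncut weight is at most $\frac76\sum\lambda_{ij}\cos(\theta_{ij}/2)$. By Cauchy--Schwarz this is at most $\frac76\sqrt\eps$.
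\end{proof}

\subsection{The Separation Probability as a Mean}

Clearly $p(0)=0$ and $p(\pi)=1$, so assume $0<\theta<\pi$. Let $a=\theta/\pi=(1+c)/2$. For $0<t<\pi/2$ put $x=2t-\pi/2$, and for a function $g$ of $x$ define
\[
f_c(t)=\sin^{a-1}t\,\cos^{-a}t=\frac{(\tan t)^{c/2}}{\sqrt{\sin t\cos t}},
\qquad
\av g=\frac{\int_0^{\pi/2}g(x)f_c(t)\,dt}{\int_0^{\pi/2}f_c(t)\,dt}.
\]

The next lemma is a form of the integral formula in~\cite{ABGNSS}. Its proof uses the standard solution of the Dirichlet problem~\cite[Theorem 3.12]{MP}: if $\phi$ is continuous on the boundary of a convex polygon, then the expected value of $\phi$ at the exit point of Brownian motion, as a function of the starting point, is harmonic inside the polygon and extends $\phi$ continuously.

\begin{lemma}\label{lem:mean}
$p(\theta)=\frac12+\frac1\pi\av x$.
\end{lemma}

\begin{proof}
Project $\bB_t$ to the plane spanned by $\bw_i$ and $\bw_j$. Let $\tau$ be the first time it reaches the boundary of the rhombus $\rh=\{z:|\bw_i\cdot z|\le1,\ |\bw_j\cdot z|\le1\}$. After time $\tau$ one coordinate is frozen and the other is a bounded martingale. Therefore
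\begin{equation}\label{eq:exit}
p(\theta)=\E\,\phi(\bB_\tau),\qquad \phi(z)=\tfrac12\bigl(1-(\bw_i\cdot z)(\bw_j\cdot z)\bigr).
\end{equation}
The function $\phi$ is affine on each side of $\rh$. It equals $1$ at two opposite vertices, where the angle is $\theta$, and $0$ at the other two. Identify the plane with $\mathbb C$ so that the first two vertices are real. Then $p(\theta)=u(0)$, where $u$ is the harmonic extension of $\phi|_{\partial\rh}$.

For $C>0$ and $|z|<1$ let
\[
F(z)=C\int_0^z(1-s^2)^{a-1}(1+s^2)^{-a}\,ds,
\]
with principal powers. Both exponents exceed $-1$, so $F$ extends continuously to the closed disc. It is odd and commutes with conjugation, and $F(1)$ and $F(i)/i$ are positive. For $0<t<\pi/2$ we have $1-e^{2it}=2e^{i(t-\pi/2)}\sin t$ and $1+e^{2it}=2e^{it}\cos t$, which gives
\[
\frac{d}{dt}F(e^{it})=-\frac C2\,e^{-i\theta/2}f_c(t).
\]
Thus $F(e^{it})$ moves from $F(1)$ to $F(i)$ along a segment at angle $\theta/2$ to the real axis, with speed proportional to $f_c$. For the right choice of $C$ this segment is a side of $\rh$, and
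\[
\phi(F(e^{it}))=\int_t^{\pi/2}f_c\Big/\int_0^{\pi/2}f_c .
\]
By symmetry, the other three quarters of the circle go to the other three sides in the same way.

The maximum principle, applied to $\bw_i\cdot F$ and $\bw_j\cdot F$, shows that $F$ maps the open disc into the interior of $\rh$. So $u\circ F$ is harmonic in the disc and continuous on its closure. By the mean value property and Fubini's theorem,
\[
p(\theta)=u(F(0))=\frac2\pi\int_0^{\pi/2}\phi(F(e^{it}))\,dt=\frac2\pi\av t=\frac12+\frac{\av x}\pi.\qedhere
\]
\end{proof}

\subsection{Bounding the Mean}

We use two odd functions, both vanishing at $x=\pm\pi/2$:
\[
h(x)=\frac\pi2\sin x-x,\qquad q(x)=3x\cos^2x+8\sin x\cos x .
\]

\begin{lemma}\label{lem:parts}
$\av h=\frac{\pi c}2-\av x$ and $\av q=(1-c^2)\av x$.
\end{lemma}

\begin{proof}
Note that $\cos x=\sin2t$ and $\sin x=-\cos2t$. The function $f_c(t)\cos x=2\sin^at\,\cos^{1-a}t$ vanishes at $t=0$ and $t=\pi/2$, and its $t$-derivative is $(c-\sin x)f_c(t)$. For smooth $g$, integration by parts therefore gives
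\[
\av{Ag}=c\av g,\qquad\text{where}\quad Ag=g\sin x-2g'\cos x .
\]
Taking $g=1$ gives $\av{\sin x}=c$, which is the first identity. Next, $Ax=x\sin x-2\cos x$ and $A(Ax)=x-q$. Hence $\av{x-q}=c^2\av x$.
\end{proof}

\begin{lemma}\label{lem:sign}
If $c\le0$, then $\av h\le0$. If $c\ge0$, then $12\av h\le\av q$.
\end{lemma}

\begin{proof}
Replacing $t$ by $\pi/2-t$ changes the sign of $x$. So for odd $g$,
\begin{equation}\label{eq:fold}
\int_0^{\pi/2}g\,f_c\,dt=\int_{\pi/4}^{\pi/2}g\,D_c\,dt,
\qquad D_c=\frac{2\sinh(cv)}{\sqrt{\sin t\cos t}},\quad v=\tfrac12\ln\tan t>0.
\end{equation}
On the right $x$ ranges over $(0,\pi/2)$, where $h\ge0$. This proves the first claim.

Let $c\ge0$ and $k=q-12h$. The substitution $s=\tan(y/2)$ shows that $\int_0^{\pi/2}\frac{dy}{1+\cos x\cos y}=\frac{x}{\sin x}$. Subtracting both sides from $\pi/2$ and dividing by $\cos x$, we obtain
\[
\frac{k(x)}{\sin x\cos x}=8+3x\cot x-12\int_0^{\pi/2}\frac{\cos y\,dy}{1+\cos x\cos y}.
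\]
The right side decreases on $(0,\pi/2)$, from $23-6\pi>0$ to $-4$. So $k$ is positive before some point $x_0$ and negative after it.

The ratio $D_c/D_1=\sinh(cv)/\sinh v$ is nonincreasing in $v$, because $y\coth y$ is increasing for $y>0$. Let $\kappa\ge0$ be its value at $x_0$. Then $kD_c\ge\kappa\,kD_1$ on both sides of $x_0$. Since $f_1(t)=1/\cos t$, by~\eqref{eq:fold} it remains to prove that $\int_0^{\pi/2}k/\cos t\,dt\ge0$.

In terms of $t$ we have $h=\pi\sin^2t-2t$, and
\[
\frac q{\cos t}=12x\sin^2t\cos t-16\cos2t\sin t=\frac d{dt}\bigl(4x\sin^3t-8\sin^2t\cos t\bigr).
\]
Using again that $h$ is odd in $x$, we get
\[
\int_0^{\pi/2}\frac q{\cos t}\,dt=2\pi,
\qquad
\int_0^{\pi/2}\frac h{\cos t}\,dt=\int_0^{\pi/2}\frac{2t-\pi\sin^2t}{\sin t}\,dt=4G-\pi,
\]
where $G=\frac12\int_0^{\pi/2}\frac{t\,dt}{\sin t}=1-\frac1{3^2}+\frac1{5^2}-\dots=0.91596\ldots$ is Catalan's constant.\footnote{The terms of this series are convex and decreasing in absolute value, so $G\le1-\frac19+\frac1{25}-\frac1{49}+\frac1{81}-\frac1{121}+\frac1{169}-\frac1{2\cdot225}<0.91626$. This is all we need, as $7\pi/24>0.91629$.} The required integral is thus $14\pi-48G>0$.
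\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Combine Lemmas~\ref{lem:parts} and~\ref{lem:sign}. For $c\le0$ they give $\av x\ge\pi c/2$. For $c\ge0$ they give $6\pi c-12\av x\le(1-c^2)\av x$, that is, $\av x\ge6\pi c/(13-c^2)$. Now apply Lemma~\ref{lem:mean}.
\end{proof}

\section{A Martingale Argument for the Ratio 0.86}\label{sec:mart}

This section is not needed for Theorem~\ref{thm:main}, and it does not reach $0.861$. It shows how much can be obtained from~\eqref{eq:exit} by optional stopping alone. For $\theta\le\pi/2$ we have $1-2p(\theta)=\cos\theta\cdot\E\tau\le\cos\theta$, since $\E\tau=\E(\bw_i\cdot\bB_\tau)^2\le1$. For larger angles we have the following bound.

\begin{proposition}\label{prop}
If $\pi/2<\theta<\pi$, then $2p(\theta)-1\ge R(c):=\tan\frac{\pi(c+1)}8+\tan\frac{\pi(c-1)}8$.
\end{proposition}

\begin{proof}
Set $r=-\cos\theta$, $s=\sin\theta$, $\eta=\sqrt{1-s}$, $b=\eta+\eta^{-1}-2r$ and $\nu=(r-\eta)/s$. Then $1+\nu^2=\eta b/s^2$. Now choose coordinates in which $\bw_i$ and $-\bw_j$ are $e^{\pm i(\pi-\theta)/2}$. With $X=\bw_i\cdot z$ and $Y=-\bw_j\cdot z$,
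\[
H(z):=b-s^2z^2=b+r(X^2+Y^2)-2XY+is(Y^2-X^2).
\]
Real points of $\rh$ satisfy $s^2z^2\le2-2r<b$. So $\sqrt H=U+iV$ is analytic near $\rh$, with $U>0$. On $\partial\rh$, writing $\xi=XY$, we have $X^2+Y^2=1+\xi^2$ and $|Y^2-X^2|=1-\xi^2$. Hence
\[
\frac{(1-\eta\xi)^2}\eta=\operatorname{Re}H+\nu|\operatorname{Im}H|=(1+\nu^2)U^2-(\nu U-|V|)^2\le\frac{\eta b}{s^2}\,U^2 .
\]
Take square roots, and then expectations at $z=\bB_\tau$. We have $\E\xi=2p(\theta)-1$ by~\eqref{eq:exit}, and $\E U=U(0)=\sqrt b$ because $U$ is harmonic. This gives $1-\eta\,\E\xi\le\eta b/s$, or $\E\xi\ge2(r-\eta)/s$. Finally, both $2(r-\eta)/s$ and $R(c)$ equal $2\sin\frac{\pi c}4\big/(\cos\frac{\pi c}4+\cos\frac\pi4)$.
\end{proof}

The function $R$ is convex on $[0,1]$. For $\Delta(c)=1+R(c)-0.86(1+\sin\frac{\pi c}2)$ we have $\Delta(\frac12)>0.001$ and $0<\Delta'(\frac12)<0.03$, so the proof of Corollary~\ref{cor} applies and gives the ratio $0.86$.

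\appendix
\section{Recovering the Hypergeometric Formula}

We do not use the exact formula of~\cite{ABGNSS}, but it follows quickly from Lemma~\ref{lem:mean}. Put $\gamma=(1+a)/2$ and expand $f_c(t)=\sin^{a-1}t\,\cos t\,(1-\sin^2t)^{-\gamma}$ by the binomial series. The proof of the lemma then gives
\[
(1-p(\theta))\int_0^{\pi/2}f_c=\frac2\pi\int_0^{\pi/2}\!\!\int_0^tf_c(y)\,dy\,dt
=\frac2\pi\sum_{n\ge0}\frac{(\gamma)_n}{n!\,(2n+a)}\int_0^{\pi/2}\sin^{2n+a}t\,dt .
\]
The last integral is $\frac{\sqrt\pi}2\,\Gamma(n+\gamma)/\Gamma(n+1+\frac a2)$, and $\int_0^{\pi/2}f_c=\Gamma(\frac a2)\Gamma(\frac{1-a}2)/(2\sqrt\pi)$. Therefore
\[
p(\theta)=1-\frac{\Gamma(\frac{1+a}2)}{\Gamma(\frac{1-a}2)\,\Gamma(1+\frac a2)^2}\;
{}_3F_2\Bigl(\tfrac{1+a}2,\tfrac{1+a}2,\tfrac a2;\ 1+\tfrac a2,1+\tfrac a2;\ 1\Bigr).
\]
These parameters agree with the calculation in the appendix of~\cite{ABGNSS}. In the statement of their formula, one lower parameter is misprinted as $\frac a2$.

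\end{document}
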